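# A short proof of sharp non-uniqueness for the hyperdissipative Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the non-uniqueness theorem of Li, Qu, Zeng and Zhang for the three-dimensional Navier–Stokes equations with dissipation $(-\Delta)^\alpha$, $1\le\alpha<2$. On each cell of a fine time grid we follow an exact solution, then return to the previous approximation by one short burst of oscillations. This merges gluing and temporal intermittency into one step. A single family of building blocks reaches both Ladyzhenskaya–Prodi–Serrin endpoints.

## 1. Introduction

Let $\nu>0$ and $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. We consider

$$\partial_tu+\nu(-\Delta)^\alpha u+\operatorname{div}(u\otimes u)+\nabla P=0,\qquad \operatorname{div}u=0. \tag{NS}$$

A *weak solution* with datum $u_{\rm in}$ is a divergence-free field $u\in L^2((0,T)\times\mathbb T^3)$ such that

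$$\int u_{\rm in}\cdot\varphi(0)+\int_0^T\!\!\int u\cdot\big(\partial_t\varphi-\nu(-\Delta)^\alpha\varphi+(u\cdot\nabla)\varphi\big)=0$$

for all divergence-free $\varphi\in C_c^\infty([0,T)\times\mathbb T^3)$.

Let $\gamma,p\in[1,\infty]$. Throughout, we assume one of the following.

* **Case 1:** $\ \frac54\le\alpha<2$ and $0\le s<s_1:=\frac{4\alpha-5}{\gamma}+\frac3p+1-2\alpha$.
* **Case 2:** $\ 1\le\alpha<2$ and $0\le s<s_2:=\frac{2\alpha}{\gamma}+\frac{2\alpha-2}{p}+1-2\alpha$.

These are the regimes $\mathcal A_1,\mathcal A_2$ of [LQZZ]. They reach the scaling-critical exponents at $\gamma=\infty$ and $p=\infty$, respectively. In Case $i$, put $\kappa=\min\{2-\alpha,\ s_i-s\}\in(0,1]$.

**Theorem 1.** *Let $0<\eta\le1$ and $\beta=10^{-10}\kappa^2\eta^2$. Let $\tilde u$ be a smooth, divergence-free, mean-free field on $[0,T]\times\mathbb T^3$, and let $\delta>0$. There are a field $u$ and an open set $\mathcal G\subset(0,T)$ such that:*

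1. *$u$ is a mean-free weak solution of (NS) with datum $\tilde u(0)$.*
2. *$u\in H^\beta_{t,x}\cap L^\gamma_tW^{s,p}_x$, and $u$ is smooth on $\mathcal G\times\mathbb T^3$. If $\tilde u$ solves (NS) on an initial time interval, then $u=\tilde u$ near $t=0$.*
3. *$[0,T]\setminus\mathcal G$ has Hausdorff dimension less than $\eta$, hence zero $\mathcal H^\eta$ measure.*
4. *$\operatorname{supp}_tu$ lies in the $\delta$-neighbourhood of $\operatorname{supp}_t\tilde u$.*
5. *$\|u-\tilde u\|_{L^1_tL^2_x}+\|u-\tilde u\|_{L^\gamma_tW^{s,p}_x}\le\delta$.*

This is [LQZZ, Theorem 1.2], with the Sobolev exponent made explicit.

**The order of quantifiers.** The statement in [LQZZ] names its exponent $\beta'$ before $\eta$ and $(s,\gamma,p)$, but the exponent constructed there depends on them. Their (2.3)–(2.5) and Section 7 require $\beta'<1/(800b^2)$ with $b>20000/(\kappa\eta)$, so $\beta'<10^{-11}\kappa^2\eta^2$. Theorem 1 therefore contains the theorem as proved there, with a larger exponent. An exponent uniform in $\kappa$ and $\eta$ is obtained neither there nor here.

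### Previous work

For $\alpha\ge5/4$, Leray–Hopf solutions are unique [Li]. Non-uniqueness of weak solutions was proved by Buckmaster and Vicol [BV] for $\alpha=1$, and in [LT, BCV] for $\alpha<5/4$. Buckmaster, Colombo and Vicol [BCV] introduced intermittent jets and adapted Isett's gluing [I] to control the singular times. Cheskidov and Luo [CL] added temporal intermittency and reached $L^\gamma_tL^\infty_x$, $\gamma<2$, for $\alpha=1$.

The only proof of Theorem 1 that I know is that of [LQZZ]. It has a gluing stage followed by two separate convex integration schemes, with jets in Case 1 and Mikado flows in Case 2. Later variants retain the separate gluing stage [G, DL] or the two families of blocks [CZZ]. The inverse-cascade constructions [CP, CDP, CLY] prove different statements.

### What is new

The contribution is the proof, which rests on three simplifications.

* **One burst per gluing.** We choose the gluing cutoff $\chi$ so that $\chi'=g^2$, where $g$ is the time profile of the perturbation. The gluing error then has the same time profile as the quadratic term that cancels it. The amplitudes become independent of time. The periodic temporal oscillation, its corrector, and the $L^p$ stability estimates for vector potentials are no longer needed.
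* **One building block.** In [LQZZ, §2.2] the constraints on jets are found to be incompatible in Case 2, and a unified block is asked for. We build the jet corrector from the mean-free function $U^2-1$. All oscillation errors then form one term, (11) below, which gains a full inverse spatial frequency. With this gain, jets cover both cases.
* **A minimal induction.** The iteration step assumes one bound, in $L^\infty_tH^4_x$. The amplitudes are mollified square roots of linear coordinates of the stress, shifted to be nonnegative. One integration by parts replaces the decorrelation and stationary phase lemmas.

The jets and the idea of their corrector come from [BV, BCV], and concentration in time from [CL]. Cancelling a stress on average over short time cells appears in [BCK, NW]. Producing a prescribed increment by a short-lived high-frequency flow is also the mechanism of [CP]. No result of these papers is used. We need only Bernstein's inequalities and basic properties of Sobolev spaces.

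## 2. Notation and standard facts

Replacing $u$ by $Tu(Tt,x)$ and $\nu$ by $T\nu$, we assume $T=1$. The torus has normalized measure, and $\|\cdot\|_q$ is the spatial $L^q$ norm. Implicit constants in Sections 2–4 depend only on $\alpha,\nu,s,\gamma,p$.

Let $L=\nu(-\Delta)^\alpha$, and let $\mathbb P$ be the orthogonal projection onto divergence-free, mean-free fields. If $f=\mathbb Pf$, then

$$\mathcal Rf:=\Delta^{-1}(\nabla f+\nabla f^{\mathsf T})$$

is symmetric and $\operatorname{div}\mathcal Rf=f$.

Let $\Delta_j$, $j\ge0$, be Littlewood–Paley projections to frequencies $|\xi|\approx2^j$, with $\sum_j\Delta_jf=f-\int f$. Put

$$[f]_{\theta,q}=\sum_{j\ge0}2^{j\theta}\|\Delta_jf\|_q .$$

Bernstein's inequalities give the following for all $1\le q\le\infty$; see [BCD, Ch. 2] and [ST, Ch. 3].

* **(B1)** If a symbol $m$ is smooth away from $0$ and homogeneous of degree $n\in\mathbb R$, then $[m(D)f]_{\theta,q}\lesssim[f]_{\theta+n,q}$.
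* **(B2)** $[f]_{-1,q}\lesssim\|f\|_q$. If $f$ is mean-free and $\theta\ge0$, then $\|f\|_{W^{\theta,q}}\lesssim[f]_{\theta,q}$.
* **(B3)** If $\lambda\ge2$ and $\|f\|_q+\lambda^{-4}\|\nabla^4f\|_q\le B$, then $[f]_{\theta,q}\lesssim B\lambda^\theta\log\lambda$ for $0\le\theta<4$.

For (B3), sum the bound $\|\Delta_jf\|_q\lesssim B\min\{1,(\lambda2^{-j})^4\}$. By (B1) and (B2), $\nabla\Delta^{-1}$ is bounded on $L^1$.

The space $H^4$ is an algebra and embeds in $C^1$. In both cases $s<3$ and $s-3/p<1$, so $H^4\subset W^{s,p}$. Hence

$$\|f\|_X:=\|f\|_{L^1_tL^2_x}+\|f\|_{L^\gamma_tW^{s,p}_x}\lesssim\|f\|_{L^\infty_tH^4_x}.$$

Since $|\xi|^2\le|\xi|^{2\alpha}\le|\xi|^4$ on $\mathbb Z^3$, Plancherel's theorem gives, for $\theta\in\{0,\frac12\}$,

$$\|e^{-tL}\mathbb P\operatorname{div}F\|_{H^{m+\theta}}\lesssim t^{-\frac{1+\theta}2}\|F\|_{H^m},\qquad \|(e^{-tL}-1)F\|_2\lesssim t\|F\|_{H^4}. \tag{1}$$

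The letter $k$ ranges over the six vectors $e_i\pm e_j$, $i<j$. The matrices $k\otimes k$ form a basis of the symmetric matrices, and $\sum_kk\otimes k=4\,\mathrm{Id}$. For $k=e_i\pm e_j$, let $k'=e_i\mp e_j$ and let $k''$ be the remaining coordinate vector. Thus $k,k',k''$ are orthogonal. We write $\partial_k=k\cdot\nabla$.

Finally, fix $\varepsilon=\kappa/7$.

## 3. One burst

**Lemma 2.** *For every sufficiently large $\lambda$ there is a number $0<d\lesssim\lambda^{-\varepsilon}$ with the following property. Let $I\subset[0,1]$ be an open interval of length $d$, let $a_k\in C^\infty(\mathbb T^3)$, and put*

$$M=1+\max_k\|a_k\|_{C^8},\qquad \omega=M^4\lambda^{-\varepsilon}\log\lambda .$$

*There are a function $g(t)$, a field $w=\mathbb Pw$ and a symmetric tensor $F$, all smooth and compactly supported in time in $I$, such that $\int g^2=1$, $g^2\lesssim\lambda^4$, and*

$$\partial_tw+Lw+\mathbb P\operatorname{div}(w\otimes w)=\mathbb P\operatorname{div}\Big(g^2\sum_ka_k^2\,k\otimes k+F\Big), \tag{2}$$

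$$\|w\|_X+\|F\|_{L^1_{t,x}}\lesssim\omega,\qquad \|w\|_{L^2_{t,x}}^2\lesssim\sum_k\|a_k\|_2^2+\omega, \tag{3}$$

$$\|w\|_{L^\infty_tH^4_x}+\|F\|_{L^\infty_tH^4_x}\lesssim M^4\lambda^{14}. \tag{4}$$

*If all $a_k$ vanish, so do $w$ and $F$.*

**Proof.**

*Step 1: Parameters.* This is the only step in which the two cases differ. Choose $\sigma$ and $\ell$ as in the table, and set

$$r=\frac\sigma\lambda,\qquad V=\ell r^2,\qquad A=\lambda^{2\alpha-1+\varepsilon},\qquad d=\frac1{A^2V},\qquad \mu=\frac{\lambda^{2\alpha}\ell}{\sigma}.$$

| | $\sigma$ | $\ell$ | resulting $V$ | resulting $d$ |
|---|---|---|---|---|
| Case 1 | $\lfloor\lambda^\varepsilon\rfloor$ | $\lambda^{-1+3\varepsilon}$ | $\approx\lambda^{-3+5\varepsilon}$ | $\approx\lambda^{5-4\alpha-7\varepsilon}$ |
| Case 2 | $\lfloor\lambda^{2-\alpha-2\varepsilon}\rfloor$ | $1$ | $\approx\lambda^{2-2\alpha-4\varepsilon}$ | $\approx\lambda^{-2\alpha+2\varepsilon}$ |

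The burst will have frequency $\lambda$, height $A$, volume $V$, duration $d$ and speed $\mu$. In both cases,

$$\lambda^\varepsilon\lesssim\sigma\le\lambda^{2-\alpha-2\varepsilon},\qquad r/\ell\le\lambda^{-2\varepsilon},\qquad \ell\le1,\qquad d\lesssim\lambda^{-2\varepsilon}.$$

It follows that

$$\frac A\mu=\frac{\lambda^\varepsilon r}{\ell}\le\lambda^{-\varepsilon},\qquad \frac1{\sigma\mu d}=\lambda^{2\alpha-4+2\varepsilon}\sigma^2\le\lambda^{-\varepsilon},\qquad \frac1d\le\sigma\mu\le\lambda^{2\alpha}. \tag{5}$$

The table also gives

$$\lambda^sAV^{1/p}d^{1/\gamma}\lesssim\lambda^{s-s_i+6\varepsilon}\le\lambda^{-\varepsilon},\qquad AV^{1/2}d=d^{1/2}\lesssim\lambda^{-\varepsilon}. \tag{6}$$

*Step 2: Jets.* Fix $\Phi\in C_c^\infty((-1,1)^3)$ with $\int_{\mathbb R^3}(\partial_{y_2}\Phi)^2=(2\pi)^3$. Let $\Psi$ be the $2\pi$-periodization of $V^{-1/2}\Phi(y_1/\ell,y_2/r,y_3/r)$. With shifts $x_k$ chosen below, define

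$$Z_k(t,x)=\Psi(k\cdot z,\ k'\cdot z,\ k''\cdot z),\quad z=\sigma(x-\mu tk)-x_k,\qquad U_k=\frac{\partial_{k'}Z_k}{2\lambda}.$$

The map $x\mapsto(k\cdot z,k'\cdot z,k''\cdot z)$ is affine with a nonsingular integer matrix, so it preserves the measure of $\mathbb T^3$. Since $\sigma|k'|^2/r=2\lambda$, we get $\int U_k^2\,dx=1$. Also $(\partial_t+\mu\partial_k)U_k=0$.

The set $\Gamma_k=\{y\in\mathbb T^3: k'\cdot y\equiv k''\cdot y\equiv0 \bmod 2\pi\}$ is a circle. The difference set of two such circles has measure zero, so we can fix the $x_k$ so that the six circles $x_k+\Gamma_k$ are disjoint. On the support of $Z_k$, the point $\sigma x$ is within $O(r)$ of $x_k+\Gamma_k$. Hence the $Z_k$ have disjoint supports for large $\lambda$.

Write $f\prec B$ if

$$\|\nabla^jf(t)\|_q\lesssim B\lambda^jV^{1/q}\qquad\text{for all }t,\quad 0\le j\le7,\quad 1\le q\le\infty .$$

The support of $Z_k(t)$ has measure at most $V$. A spatial derivative costs at most a constant times $\lambda$, while $\partial_k$ costs $\sigma/\ell\le\lambda^{1-\varepsilon}$ and $\partial_t=-\mu\partial_k$ costs $\lambda^{2\alpha}$. Since also $1\le V^{-1+1/q}$, we obtain

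$$Z_k,\,U_k\prec V^{-\frac12},\qquad \partial_kZ_k\prec\lambda^{1-\varepsilon}V^{-\frac12},\qquad \partial_tZ_k\prec\lambda^{2\alpha}V^{-\frac12},\qquad U_k^2-1\prec V^{-1}. \tag{7}$$

Let $Y_k=\nabla\Delta^{-1}(U_k^2-1)$. As $U_k^2-1$ is a mean-free periodic function of $\sigma x$, scaling and the $L^1$ bound for $\nabla\Delta^{-1}$ give

$$\|\nabla^jY_k\|_1\lesssim\sigma^{-1}\|\nabla^j(U_k^2-1)\|_1\lesssim\sigma^{-1}\lambda^j\qquad(0\le j\le4).$$

For any smooth $c$ we have $c\,(U_k^2-1)=\operatorname{div}(cY_k)-Y_k\cdot\nabla c$. Therefore (B1)–(B3) yield

$$\Big|\int c\,(U_k^2-1)\,dx\Big|+\big[c\,(U_k^2-1)\big]_{-1,1}\lesssim\sigma^{-1}\|c\|_{C^4}\log\lambda . \tag{8}$$

*Step 3: The velocity.* Fix $g_0\in C_c^\infty((0,1))$ with $\int g_0^2=1$. Let $g(t)=d^{-1/2}g_0((t-\inf I)/d)$, so that $g^2\lesssim\lambda^4$ by (5). Put

$$b_k=g(t)a_k(x),\qquad H_k=\frac{b_kZ_k}{2\lambda},\qquad W=\sum_kb_kU_k\,k,$$

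$$w_1=\sum_k\big(k\,\partial_{k'}H_k-k'\,\partial_kH_k\big),\qquad w_2=\frac1\mu\sum_kb_k^2(U_k^2-1)\,k,\qquad w=w_1+\mathbb Pw_2 .$$

The field $w_1$ is divergence-free and mean-free, and

$$w_1-W=\frac1{2\lambda}\sum_k\big(kZ_k\partial_{k'}b_k-k'Z_k\partial_kb_k-k'b_k\partial_kZ_k\big).$$

From (5), (7) and $(dV)^{-1/2}=A$ we read off

$$W\prec MA,\qquad w_1-W\prec MA\lambda^{-\varepsilon},\qquad w_2\prec M^2A\lambda^{-\varepsilon},\qquad \partial_tH_k\prec MA\lambda^{2\alpha-1}. \tag{9}$$

By (B1) and (B3),

$$[w(t)]_{\theta,q}\lesssim M^2A\lambda^\theta V^{1/q}\log\lambda\qquad(0\le\theta<4). \tag{10}$$

Together with (6) and (B2), this gives $\|w\|_X\lesssim\omega$.

Since $A^2Vd=1$, (9) gives $\|W\|_{L^2_{t,x}}\lesssim M$ and $\|w-W\|_{L^2_{t,x}}\lesssim M^2\lambda^{-\varepsilon}$. Hence

$$\|w\otimes w-W\otimes W\|_{L^1_{t,x}}\lesssim\omega .$$

By disjointness of supports and (8),

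$$\|W\|_{L^2_{t,x}}^2=2\sum_k\iint g^2a_k^2U_k^2=2\sum_k\|a_k\|_2^2+O(\omega).$$

This proves the bounds on $w$ in (3).

*Step 4: The error.* Disjointness gives $\operatorname{div}(W\otimes W)=\sum_kk\,\partial_k(b_k^2U_k^2)$. The operator $D_k=\mu^{-1}\partial_t+\partial_k$ annihilates $U_k$. So, with $c_k=D_k(b_k^2)$,

$$\partial_tw_2+\operatorname{div}\Big(W\otimes W-\sum_kb_k^2\,k\otimes k\Big)=\sum_kk\,D_k\big(b_k^2(U_k^2-1)\big)=\sum_kc_k(U_k^2-1)\,k. \tag{11}$$

Thus (2) holds with

$$F=w\otimes w-W\otimes W+\mathcal Rf,\qquad f=\partial_tw_1+Lw+\mathbb P\sum_kc_k(U_k^2-1)\,k .$$

Since $\|\mathcal Rf\|_1\lesssim[f]_{-1,1}$, the bound on $F$ in (3) follows once we show $\int_I[f]_{-1,1}\,dt\lesssim\omega$.

For the first two terms of $f$, (9), (10), (B1) and (B3) give

$$\int_I\Big(\sum_k[\partial_tH_k]_{0,1}+[w]_{2\alpha-1,1}\Big)dt\lesssim M^2\lambda^{2\alpha-1}AVd\,\log\lambda=M^2\lambda^{-\varepsilon}\log\lambda .$$

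For the third term, use (8) and note that by (5),

$$\sigma^{-1}\|c_k(t)\|_{C^4}\lesssim\frac{M^2}{d}\Big(\frac1{\sigma\mu d}+\frac1\sigma\Big)\lesssim\frac{M^2\lambda^{-\varepsilon}}d . \tag{12}$$

This proves (3).

Finally, $A\le\lambda^3$, $\sigma\le\lambda$ and $V\le1$. Hence (9) gives $\|w\|_{H^4}+\|W\|_{H^4}\lesssim M^2\lambda^7$. By (7), (9) and (12),

$$\|f\|_{H^3}\lesssim\sum_k\|\partial_tH_k\|_{H^4}+\|w\|_{H^7}+M^2\sigma A^2\lambda^3\lesssim M^2\lambda^{10}.$$

These two bounds imply (4). ∎

## 4. The iteration step

An *approximate solution* is a pair $(u,R)$, with $u=\mathbb Pu\in C([0,1];H^4)$ and $R\in L^\infty(0,1;H^4)$ symmetric, such that

$$\partial_tu+Lu+\mathbb P\operatorname{div}(u\otimes u)=\mathbb P\operatorname{div}R \tag{13}$$

in distributions. Its *size* is the larger of $\|u\|_{L^\infty_tH^4_x}$ and $\|R\|_{L^\infty_tH^4_x}$.

If $R=0$ on an open time interval, then $u$ is smooth there. Indeed, Duhamel's formula and (1) with $\theta=\frac12$ improve $L^\infty_{\rm loc}H^m$ to $L^\infty_{\rm loc}H^{m+1/2}$ for every $m\ge4$. The equation then gives all time derivatives.

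**Proposition 3.** *Let $N\ge10$ and $K=\lceil15(300+N)/\varepsilon\rceil$. Let $\Lambda$ be a sufficiently large integer. For every approximate solution $(u,R)$ of size at most $\Lambda$, there is an approximate solution $(u_+,R_+)$ of size at most $\Lambda^K$, with $u_+(0)=u(0)$, such that:*

* **(a)** $\|R_+\|_{L^1_{t,x}}+\|u_+-u\|_X\lesssim\Lambda^{-1}$ *and* $\|u_+-u\|_{L^2_{t,x}}^2\lesssim\|R\|_{L^1_{t,x}}+\Lambda^{-1}$.
* **(b)** *$\operatorname{supp}_tR_+$ is covered by $\Lambda^8$ closed intervals of length $\Lambda^{-N}$.*
* **(c)** *$(u_+,R_+)=(u,0)$ at times whose distance from $\operatorname{supp}_tR$ exceeds $\Lambda^{-8}$.*

**Proof.** Divide $[0,1]$ into cells of length $h=\Lambda^{-8}$. We work on one cell $J=[t_0,t_1]$.

*Step 1: An exact solution.* Consider the map

$$v\mapsto e^{-(t-t_0)L}u(t_0)-\int_{t_0}^te^{-(t-\tau)L}\,\mathbb P\operatorname{div}(v\otimes v)\,d\tau$$

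on the ball of radius $2\Lambda$ in $C(J;H^4)$. By (1), the integral has norm $\lesssim h^{1/2}\Lambda^2=\Lambda^{-2}$ and Lipschitz constant $\lesssim\Lambda^{-3}$. So the map has a unique fixed point $v$ in the ball, and $v$ solves (13) on $J$ with zero stress.

Subtracting the Duhamel formulas for $u$ and $v$ gives

$$u-v=\mathbb P\operatorname{div}S,\qquad S(t)=\int_{t_0}^te^{-(t-\tau)L}\,(R+v\otimes v-u\otimes u)\,d\tau .$$

The tensor in parentheses is $O(\Lambda^2)$ in $H^4$. Using (1), we obtain successively, on $J$,

$$\|u-v\|_{H^4}\lesssim\Lambda^{-2},\qquad \|v\otimes v-u\otimes u\|_{H^4}\lesssim\Lambda^{-1},\qquad \|S\|_{H^4}\lesssim h\Lambda . \tag{14}$$

Let $\bar S=\int_JR\,d\tau$. If $t_1-t\le h\Lambda^{-2}$, then (14) and the second bound in (1) give

$$\|S(t)-\bar S\|_2\lesssim h^2\Lambda+h\Lambda^{-1}+(t_1-t)\Lambda\lesssim h\Lambda^{-1}. \tag{15}$$

*Step 2: Amplitudes.* Write $\bar S=\sum_k\rho_k(x)\,k\otimes k$. Put $\rho=\max_k\rho_k$ and $\bar a_k=(\rho-\rho_k)^{1/2}$. Then

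$$\bar S+\sum_k\bar a_k^2\,k\otimes k=4\rho\,\mathrm{Id}. \tag{16}$$

Let $a_k$ be the standard mollification of $\bar a_k$ at scale $h$. The supremum and the Lipschitz constant of $\bar a_k^2$ are $\lesssim\|\bar S\|_{C^1}\lesssim h\Lambda$. Since $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$, we have $\|a_k-\bar a_k\|_\infty\lesssim h\Lambda^{1/2}$. Therefore

$$\|a_k^2-\bar a_k^2\|_\infty\lesssim h^{3/2}\Lambda\le h\Lambda^{-1},\qquad \|a_k\|_{C^8}\lesssim h^{-8}=\Lambda^{64},\qquad \|a_k\|_2^2\le\|\bar a_k\|_2^2\lesssim\int_J\|R\|_1\,d\tau. \tag{17}$$

Apply Lemma 2 to these $a_k$, with $\lambda=\Lambda^{(300+N)/\varepsilon}$ and $I=(t_1-d,t_1)$. Here $M^4\lesssim\Lambda^{256}$ and $\lambda^{-\varepsilon}=\Lambda^{-300-N}$. So, for large $\Lambda$,

$$d\le\Lambda^{-N}\le h\Lambda^{-2},\qquad \omega\le h\Lambda^{-2}. \tag{18}$$

Let $E(t)$ be the trace-free part of $S(t)+\sum_ka_k^2\,k\otimes k$. By (15)–(17),

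$$\|E(t)\|_1\lesssim h\Lambda^{-1}\qquad(t\in I). \tag{19}$$

*Step 3: Returning from $v$ to $u$.* On $J$ define

$$\chi(t)=\int_{t_0}^tg^2,\qquad \bar u=(1-\chi)v+\chi u,\qquad u_+=\bar u+w .$$

Since $\chi'(u-v)=\mathbb P\operatorname{div}(g^2S)$, the field $\bar u$ solves (13) with stress

$$\chi R-\chi(1-\chi)(u-v)\otimes(u-v)+g^2S .$$

Add (2), and recall that $\mathbb P\operatorname{div}$ annihilates scalar functions times $\mathrm{Id}$. We find that $u_+$ solves (13) on $J$ with the symmetric stress

$$R_+=\chi R-\chi(1-\chi)(u-v)\otimes(u-v)+g^2E+\bar u\otimes w+w\otimes\bar u+F .$$

At both ends of $J$ we have $u_+=u$. So the pieces on the different cells join to form an approximate solution on $[0,1]$, with $u_+(0)=u(0)$.

*Step 4: Estimates.* Every term of $R_+$ vanishes on $J\setminus\bar I$, which proves (b).

If $R=0$ on $J$, then $v=u$ by uniqueness of the fixed point. In that case $S$, $a_k$, $w$ and $F$ all vanish. This proves (c).

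By (3), (14), (18) and (19),

$$\int_J\|R_+\|_1\,dt\lesssim d\Lambda+h\Lambda^{-1}+\Lambda\omega\lesssim h\Lambda^{-1}.$$

Next, $u_+-u=(1-\chi)(v-u)+w$. The first term is $O(\Lambda^{-2})$ in $H^4$, uniformly on $[0,1]$. By (3), (17) and (18), the burst in $J$ satisfies

$$\|w\|_X\lesssim h\Lambda^{-2},\qquad \|w\|_{L^2_{t,x}}^2\lesssim\int_J\|R\|_1\,dt+h\Lambda^{-2}.$$

Summing over the $1/h$ cells proves (a).

Finally, (4), (14) and $g^2\lesssim\lambda^4$ show that the size of $(u_+,R_+)$ is $\lesssim\Lambda M^4\lambda^{14}\lesssim\Lambda^{257}\lambda^{14}$. For large $\Lambda$, the size is therefore at most $\lambda^{15}\le\Lambda^K$. ∎

## 5. Proof of Theorem 1

Take $N=10/\eta$. Then $N\le K\le4\cdot10^4/(\kappa\eta)$, and so

$$\beta(1+4K^2)<1. \tag{20}$$

Start from the approximate solution

$$u_0=\tilde u,\qquad R_0=\mathcal R\big(\partial_t\tilde u+L\tilde u+\mathbb P\operatorname{div}(\tilde u\otimes\tilde u)\big).$$

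Let $\Lambda_0$ be a large integer exceeding its size, and put $\Lambda_{n+1}=\Lambda_n^K$. Proposition 3 gives approximate solutions $(u_n,R_n)$ of size at most $\Lambda_n$, with $u_n(0)=\tilde u(0)$.

**Convergence.** By (a),

$$\sum_{n\ge0}\|u_{n+1}-u_n\|_X\lesssim\Lambda_0^{-1},\qquad \|R_n\|_{L^1_{t,x}}+\|u_{n+1}-u_n\|_{L^2_{t,x}}^2\lesssim\Lambda_{n-1}^{-1}\quad(n\ge1).$$

Equation (13) gives $\|\partial_tu_n\|_{L^\infty_tL^2_x}\lesssim\Lambda_n^2$. Hence $\|u_{n+1}-u_n\|_{H^1_{t,x}}\lesssim\Lambda_{n+1}^2=\Lambda_{n-1}^{2K^2}$. By interpolation,

$$\|u_{n+1}-u_n\|_{H^\beta_{t,x}}\lesssim_\beta\Lambda_{n-1}^{-(1-\beta)/2+2\beta K^2}.$$

The exponent is negative by (20). So $u_n$ converges in $H^\beta_{t,x}\cap X$ to a divergence-free, mean-free field $u$. Assertion 5 holds if $\Lambda_0$ is large.

Since $u_n\to u$ in $L^2_{t,x}$ and $R_n\to0$ in $L^1_{t,x}$, we can pass to the limit in the weak form of (13). This proves assertion 1.

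**Regular times.** Put $h_n=\Lambda_n^{-8}$ and

$$G_n=\{t\in[0,1]:\ \operatorname{dist}(t,\operatorname{supp}_tR_n)>2h_n\}.$$

By (c), $u_{n+1}=u_n$ on $G_n$, and $\operatorname{supp}_tR_{n+1}$ lies within distance $h_n$ of $\operatorname{supp}_tR_n$. Since $2h_{n+1}\le h_n$, it follows that $G_n\subset G_{n+1}$. Thus $u=u_n$ on $G_n$, where $R_n=0$. So $u$ is smooth on $\mathcal G\times\mathbb T^3$, where $\mathcal G=(0,1)\cap\bigcup_nG_n$.

By (b), the set $[0,1]\setminus G_{n+1}$ is covered by $\Lambda_n^8$ intervals of length $\Lambda_n^{-N}+4h_{n+1}\le5\Lambda_n^{-N}$. As this holds for every $n$,

$$\dim_{\mathcal H}\big([0,1]\setminus\mathcal G\big)\le8/N<\eta .$$

This is assertion 3.

**Supports.** We have $u=\tilde u$ on $G_0$, and $\operatorname{supp}_tR_0\subset\operatorname{supp}_t\tilde u$. This gives assertion 4 once $2h_0<\delta$.

If $\tilde u$ solves (NS) on $[0,t_*]$ with $t_*>0$, then $R_0=0$ there. Taking $2h_0<t_*$, we get $u=\tilde u$ on $[0,t_*-2h_0)$. This completes assertion 2 and the proof. ∎

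**Remarks.**

1. If $\gamma=\infty$, the convergence is uniform in time, so $u\in C([0,T];W^{s,p})$.
2. If $H^\beta_{t,x}$ is replaced by $L^2_{t,x}$ in assertion 2, the singular set can be given Hausdorff dimension zero. Indeed, the constants in (a) do not depend on $N$; only the threshold for $\Lambda$ does. At step $n$, use $N_n=10+n$ with the corresponding $K_n$, and choose $\Lambda_{n+1}\ge\Lambda_n^{K_n}$ above the next threshold. Convergence in $L^2_{t,x}\cap X$ is unchanged, and the covers satisfy $\Lambda_n^8(5\Lambda_n^{-N_n})^\theta\to0$ for every $\theta>0$.

## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BCK] E. Bruè, M. Colombo, A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.

[BCV] T. Buckmaster, M. Colombo, V. Vicol, Wild solutions of the Navier–Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1, *J. Eur. Math. Soc.* 24 (2022), 3333–3378.

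[BV] T. Buckmaster, V. Vicol, Nonuniqueness of weak solutions to the Navier–Stokes equation, *Ann. of Math.* 189 (2019), 101–144.

[CDP] A. Cheskidov, M. Dai, S. Palasek, Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier–Stokes equations, arXiv:2511.09556.

[CL] A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier–Stokes equations, *Invent. Math.* 229 (2022), 987–1054.

[CLY] Z. Chen, S. Liu, Z. Yin, Non-uniqueness for the hyperdissipative Navier–Stokes equations with arbitrarily small subcritical data, arXiv:2605.29934.

[CP] M. P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier–Stokes equations from critical data, arXiv:2503.14699.

[CZZ] W. Cao, Z. Zeng, D. Zhang, Non-Leray–Hopf solutions to 3D stochastic hyper-viscous Navier–Stokes equations: beyond the Lions exponents, arXiv:2411.06133.

[DL] L. Du, X. Li, Sharp non-uniqueness for the 2D hyper-dissipative Navier–Stokes equations, arXiv:2407.06880.

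[G] M. Gorini, Density of weak solutions of the fractional Navier–Stokes equations in the smooth divergence-free vector fields, arXiv:2312.00829.

[I] P. Isett, A proof of Onsager's conjecture, *Ann. of Math.* 188 (2018), 871–963.

[Li] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[LQZZ] Y. Li, P. Qu, Z. Zeng, D. Zhang, Sharp non-uniqueness for the 3D hyperdissipative Navier–Stokes equations: above the Lions exponent, arXiv:2205.10260. Published with the subtitle "beyond the Lions exponent" in *J. Math. Pures Appl.* (2024). Numbering refers to the arXiv version.

[LT] T. Luo, E. S. Titi, Non-uniqueness of weak solutions to hyperviscous Navier–Stokes equations: on sharpness of J.-L. Lions exponent, *Calc. Var. Partial Differential Equations* 59 (2020), Paper 92.

[NW] Q.-H. Nguyen, Z. Wang, Flexibility for the three-dimensional Navier–Stokes equations via moving Hill vortices, arXiv:2608.20068.

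[ST] H.-J. Schmeisser, H. Triebel, *Topics in Fourier Analysis and Function Spaces*, Wiley, 1987.
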